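\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Limit of Feedback Acceleration in the Heavy-Ball Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The damping and the gradient gain of the heavy-ball method can be regarded as control inputs, and its restarts as jumps of a hybrid system. We determine how fast this system can be made to converge on $L$-smooth, $\mu$-strongly convex functions with condition number $\kappa=L/\mu$. We admit all nonnegative inputs with bounded momentum products and gains up to order $\kappa^{1/3}/L$. The best exponential rate with a prefactor polynomial in $\kappa$ is $1-\kappa^{-2/3+o(1)}$. The lower bound holds on a single smooth function for all input sequences at once. It therefore covers feedback laws that use Hessians, randomization, or complete knowledge of the objective, and none of them reaches Nesterov's rate. An admissible randomized input that uses no feedback attains the exponent $2/3$.
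\end{abstract}

\maketitle

\section{Introduction}

Momentum methods are often designed by choosing the inputs $u_{\rm I},u_{\rm II}$ of the mechanical system
\begin{equation}\label{ode}
\ddot X+u_{\rm I}\dot X+u_{\rm II}\nabla f(X)=0
\end{equation}
and then discretizing it. The semi-implicit (symplectic) Euler scheme gives Polyak's heavy-ball iteration \cite{Polyak} with variable coefficients,
\begin{equation}\label{hb}
x_{k+1}=x_k+\beta_k(x_k-x_{k-1})-\alpha_k\nabla f(x_k),\qquad x_{-1}=x_0 .
\end{equation}
Gradient descent needs about $\kappa$ iterations to halve the error on a function with condition number $\kappa$. Nesterov's method \cite{Nesterov} needs about $\sqrt\kappa$, but it evaluates the gradient at an extrapolated point. We ask how much of this gap can be closed by controlling the two coefficients in \eqref{hb}.

\textbf{Constant coefficients:} Polyak's tuning is accelerated on quadratics but can cycle on other strongly convex functions \cite{LRP}. Goujaud, Taylor and Dieuleveut \cite{GTD} proved that no constant tuning is accelerated on the whole class. Later work gives the optimal constant in the rate \cite{Hernanz}, treats dimension one \cite{FHDA}, and obtains partial acceleration under bounds on higher derivatives \cite{Verlet}.

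\textbf{Time-varying coefficients:} Ma and Zhang \cite{MZ} showed that no predetermined schedule with $\alpha_k\ge0$ and $\beta_k\in[0,1)$ attains the $O(k^{-2})$ rate on smooth convex functions. Long steps do help gradient descent \cite{AP}, and the best predetermined steps are now understood \cite{JH}. He and Zhang \cite{HZ} obtained an expected error $O(k^{-3/2})$ for \eqref{hb} on smooth convex functions by randomizing the schedule.

\textbf{Feedback and restarts:} Restart rules \cite{OC,SBC} make the damping depend on the trajectory. Sharifi Kolarijani, Mohajerin Esfahani and Keviczky \cite{SMK} synthesize $u_{\rm I}$ or $u_{\rm II}$ as a state feedback involving the Hessian, and add velocity resets. Their hybrid systems have a prescribed exponential rate in continuous time. Their forward-Euler discretization only guarantees the rate $1-1/\kappa$, and they suggest that a geometric discretization might do better. For the Polyak--{\L}ojasiewicz functions they consider, order $\kappa$ is optimal among deterministic first-order methods \cite{YFL}. The question of acceleration thus concerns the strongly convex case.

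\textbf{Statement of the question:} The heavy-ball lower bounds above fix the coefficients first and choose the function afterwards. They do not apply to a controller that observes the function and reacts. How fast can \eqref{hb} converge under the best such controller?

\textbf{Contribution:} For the input class of Definition~\ref{adm}, the answer is $\kappa^{2/3+o(1)}$ iterations.
\begin{itemize}
\item We construct one function on which \emph{every} admissible input sequence either needs $\kappa^{2/3-\eps}$ iterations to make constant progress, or first increases the error by an arbitrarily large prescribed power of $\kappa$ (Theorem~\ref{lower}).
\item We give an admissible randomized input that needs $O(\kappa^{2/3})$ iterations to halve the expected error (Theorem~\ref{upper}). The idea of randomizing the evaluation times, and the corresponding exponent in the convex case, are due to \cite{HZ}; see also \cite{SL}.
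\item We deduce the optimal exponential rate, and a $k^{-3/2}$ barrier on a single convex function (Corollaries~\ref{rate} and~\ref{convex}).
\end{itemize}
The main contribution is the lower bound. To our knowledge, no earlier lower bound for \eqref{hb} beyond the general first-order bounds allows the coefficients to depend on the function.

Section~\ref{prelim} states the problem, Section~\ref{results} the results, and Section~\ref{proofs} the proofs. Section~\ref{conclusions} concludes.

\textbf{Notations:} Norms are Euclidean, $\mathbf 1$ is the all-ones vector, and $f^*$ is the minimum of $f$. We write $|S|$ for the cardinality of a finite set and $y\wedge z$ for the determinant of $y,z\in\R^2$.

\section{Preliminaries}\label{prelim}

\begin{As}[Regularity]\label{reg}
The function $f:\R^n\to\R$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient. We put $\kappa=L/\mu$.
\end{As}

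With step size $s$, the semi-implicit Euler scheme for \eqref{ode} is \eqref{hb} with $\beta_k=1-su_{\rm I}$ and $\alpha_k=s^2u_{\rm II}$. A reset of the velocity to a nonpositive multiple of the gradient, as in \cite{SMK}, is a step with $\beta_k=0$.

\begin{Def}[Admissible inputs]\label{adm}
Let $B\ge1$. A sequence $(\alpha_k,\beta_k)_{k\ge0}$ is \emph{$B$-admissible} if
\[
0\le\alpha_k\le B\kappa^{1/3}/L,\qquad \beta_k\ge0,\qquad \beta_j\beta_{j+1}\cdots\beta_k\le B\quad(j\le k).
\]
A \emph{control law} is any rule that produces such a sequence from $f$, $x_0$ and random numbers.
\end{Def}

The classical range $\beta_k\in[0,1]$, $\alpha_k\in[0,4/L]$ is admissible for $B=4$. So are arbitrary restarts, and negative damping whose cumulative effect is bounded. We place no limit on what a control law knows or computes.

\begin{Prob}\label{prob}
Fix $B\ge2$ and $K\ge1$. Find the supremum $r(\kappa)$ of the numbers $r$ for which some control law guarantees
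\begin{equation}\label{guar}
\E f(x_k)-f^*\le\kappa^Ke^{-rk}\big(f(x_0)-f^*\big)\qquad(k\ge0)
\end{equation}
for every $n$, every $x_0$, and every $f$ satisfying Assumption~\ref{reg}.
\end{Prob}

We use two classical facts. The first is Boole's equality \cite{Boole,Loomis}: for finitely many $b_i>0$ and $z_i\in\R$, and for $t>0$,
\begin{equation}\label{boole}
\operatorname{Leb}\Big\{\lambda\in\R:\Big|\sum_i\frac{b_i}{z_i-\lambda}\Big|>t\Big\}=\frac2t\sum_ib_i .
\end{equation}
The second is the renewal theorem with exponential rate \cite{Stone}, \cite[Section~VII.2]{Asmussen}. Let $U$ be the renewal measure of independent steps that are uniform on $[1,2]$. Then the total variation of $U-\frac23\,dt$ on $[t,\infty)$ decays exponentially in $t$.

\section{Main Results}\label{results}

\subsection{A barrier for all control laws}

\begin{Thm}[One function for all inputs]\label{lower}
Fix $B,K\ge1$ and $\eps>0$. For every sufficiently large $\kappa$ there are a $C^\infty$ function $f$ satisfying Assumption~\ref{reg} and a point $x_0$ with $f(x_0)>f^*$, with the following property. For every $B$-admissible sequence and every $k\le\kappa^{2/3-\eps}$,
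\[
f(x_k)-f^*\ge\tfrac18\big(f(x_0)-f^*\big)
\quad\text{or}\quad
\max_{j\le k}f(x_j)-f^*\ge\kappa^K\big(f(x_0)-f^*\big).
\]
\end{Thm}

The function also has a Lipschitz Hessian, so it satisfies all the regularity assumptions of \cite{SMK}.

\subsection{A matching control law}

Let $h_0>0$ be a small absolute constant, and put $h=h_0\kappa^{-1/6}$ and $N=\lceil10\sqrt\kappa/h\rceil$. Divide time into independent epochs of $N$ iterations. In each epoch, draw $J$ uniformly from $\{0,\dots,N-1\}$ and draw $s_0,s_1,\dots$ uniformly from $[h,2h]$, all independently. At iteration $j$ of the epoch use
\begin{equation}\label{law}
(\alpha,\beta)=
\begin{cases}
\big(s_0^2/(2L),\,0\big),&0=j<J,\\
\big(s_j(s_{j-1}+s_j)/(2L),\ s_j/s_{j-1}\big),&0<j<J,\\
(0,0),&j\ge J.
\end{cases}
\end{equation}

\begin{Thm}[Attainment without feedback]\label{upper}
The input \eqref{law} is $2$-admissible. There is an absolute constant $c>0$ such that, under Assumption~\ref{reg},
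\[
\E f(x_k)-f^*\le2\exp\big(-ck/\kappa^{2/3}\big)\big(f(x_0)-f^*\big)\qquad(k\ge0).
\]
\end{Thm}

\subsection{Further discussions}

\begin{Cor}[Optimal rate]\label{rate}
The solution of Problem~\ref{prob} satisfies $r(\kappa)=\kappa^{-2/3+o(1)}$ as $\kappa\to\infty$.
\end{Cor}

\begin{Cor}[Convex functions]\label{convex}
Fix $B\ge1$. There are a convex function $f$ on $\ell^2$, with a minimizer and a $1$-Lipschitz gradient, and a point $x_0$ such that
\[
\limsup_{k\to\infty}k^p\big(f(x_k)-f^*\big)=\infty
\]
for every $p>3/2$ and every nonnegative input with $\alpha_k\le B$ and $\beta_j\cdots\beta_k\le B$ for all $j\le k$.
\end{Cor}

\begin{Rem}[The role of look-ahead]
On a quadratic mode of curvature $\lambda$, a step of \eqref{hb} multiplies phase-space area by $\beta_k$, whatever $\lambda$ is. A controller that preserves the momentum of slow modes therefore cannot damp fast ones. For Nesterov's method the factor is $\beta_k(1-\alpha_k\lambda)$. This is the effect of the gradient correction studied in \cite{SDSJ}, and Theorem~\ref{lower} shows that admissible feedback cannot replace it.
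\end{Rem}

\begin{Rem}[The prefactor]
On a fixed smooth function, a controller can use gradient descent until the function is nearly quadratic and then switch to Polyak's tuning. A lower bound on a single smooth function must therefore restrict the prefactor in \eqref{guar}. We allow any fixed power of $\kappa$.
\end{Rem}

\section{Technical Proofs}\label{proofs}

By scaling, we take $L=1$ throughout.

\subsection{Proof of Theorem~\ref{lower}}

Fast progress on a slow mode requires a long window with little damping and a large total gain. In such a window, a fast oscillator passes through many small cells, and each cell gives an impulse to a new oscillator at rest. If no cell is visited twice, the first oscillator feels no reaction. The new oscillators together have a larger squared speed than their parent, and a bounded number of generations produces the overshoot.

We may assume $\eps<1/3$. Put
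\begin{gather*}
T=\lfloor\kappa^{2/3-\eps}\rfloor,\qquad \nu=2/\kappa,\qquad \tau=\kappa^{-\eps/4},\\
D=\lceil16/\eps\rceil,\qquad K_1=K+D+10,\qquad m=\lceil K_1/\eps\rceil+1 .
\end{gather*}
In this subsection, constants such as $c,C>0$ depend only on $B,K,\eps$, and $\kappa$ is sufficiently large in terms of these three numbers.

We begin with three lemmas about a fixed admissible sequence. Let $\pi_k$ be its trajectory on the scalar function $\frac\nu2\zeta^2$, started at $\pi_0=1$. Suppose that $\pi_k<1/2$ for some $k\le T$, and let $k^*$ be the first such index.

\begin{Lem}[A window with little damping]\label{window}
There are an interval $I\subseteq\{0,\dots,k^*-1\}$, numbers $s_j\in[1/(2B),1]$ for $j\in I$, a power of two $a\in[1/(2T),2B^2\kappa^{1/3}]$, and a set $S_0\subseteq I$ such that, with $a_j=\alpha_j/s_j$:
\begin{enumerate}
\item[(i)] $s_j=\beta_js_{j-1}$ whenever $j-1,j\in I$;
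\item[(ii)] $a\le a_j<2a$ for $j\in S_0$, and $a|S_0|\ge c\kappa^{1/3+\eps}/\log\kappa$;
\item[(iii)] $|\pi_j-\pi_i|\ge\nu/(4B)$ for all $i\in S_0$ and $j\le k^*$ with $j\ne i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $b_{jk}=\beta_{j+1}\cdots\beta_k$, with $b_{kk}=1$. Then
\begin{equation}\label{slow}
\pi_k-\pi_{k+1}=\nu\sum_{j\le k}\alpha_jb_{jk}\pi_j .
\end{equation}
Hence $\pi_k$ is nonincreasing up to time $k^*$, and some $n<k^*$ satisfies $\sum_{j\le n}\alpha_jb_{jn}\ge\kappa/(4T)$.

Put $\bar b_j=\max_{i\le j}b_{in}$. This sequence is nondecreasing. Admissibility gives $b_{jn}\le\bar b_j\le Bb_{jn}$ and $\bar b_j\le B$. The sets
\[
I_r=\{j\le n:2^{-r-1}B<\bar b_j\le2^{-r}B\},\qquad r\ge0,
\]
are intervals, and $\sum_r2^{-r}B\sum_{j\in I_r}\alpha_j\ge\kappa/(4T)$. One of them, which we call $I$, thus has $\sum_{j\in I}\alpha_j\ge\kappa^{1/3+\eps}/(8B)$. On $I$ the numbers $b_{jn}$ vary by a factor of at most $2B$. Setting $s_j=\min_{i\in I}b_{in}/b_{jn}$ gives (i).

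Let $j_1$ be the first index of $I$ at which the sum of the gains from $I$ reaches $1$. For $k\in I$ with $k\ge j_1$, equation \eqref{slow} and $b_{jk}=s_k/s_j$ give $\pi_k-\pi_{k+1}\ge\nu/(4B)$. So (iii) holds for every $i\in I$ with $i>j_1$.

Discard the indices $j\le j_1$ and those with $a_j<1/T$. This removes a total gain of at most $2+B\kappa^{1/3}$. The remaining $a_j$ lie in $[1/T,2B^2\kappa^{1/3}]$, which meets $O(\log\kappa)$ dyadic classes. Let $S_0$ be the class with the largest total gain.
\end{proof}

By (i), on $I$ the iteration takes the form
\[
x_{j+1}=x_j+s_jv_j,\qquad v_j=v_{j-1}-a_j\nabla f(x_j).
\]
Consider the scalar version with gradient $\lambda x$. For $j,k\in I$, let $Q_{jk}(\lambda)$ be the value at time $k$ of the solution with $x_j=0$ and $v_j=1$. It is a polynomial in $\lambda$ of degree less than $T$. The Wronskian of two solutions is constant. If $Y_k\in\R^2$ collects two solutions with Wronskian $1$, then $Q_{jk}=Y_j\wedge Y_k$. Therefore $Q_{kj}=-Q_{jk}$ and
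\begin{equation}\label{plucker}
Q_{pi}Q_{jk}=Q_{pj}Q_{ik}-Q_{pk}Q_{ij}.
\end{equation}

Let $\Gamma$ consist of $\lceil\kappa\rceil$ equally spaced points from $1/4$ to $1/2$. The next lemma uses a weak-$L^1$ resolvent estimate of a kind familiar from localization theory \cite{AM}.

\begin{Lem}[Separating frequencies]\label{freq}
There is $(\lambda_1,\dots,\lambda_D)\in\Gamma^D$ such that, for all distinct $j,k\in I$, the inequality $|Q_{jk}(\lambda_r)|\ge\tau$ holds for more than half of the indices $r$.
\end{Lem}

\begin{proof}
Fix $j<k$. If $k=j+1$, then $Q_{jk}=s_j\ge\tau$. Otherwise, on vectors $(y_l)_{j<l<k}$ extended by $y_j=y_k=0$, define symmetric matrices by
\[
\ip{y}{\mathcal Ky}=\sum_{l=j}^{k-1}\frac{(y_{l+1}-y_l)^2}{s_l},\qquad \mathcal M=\operatorname{diag}(a_l).
\]
The interior values $y$ of the solution defining $Q_{jk}$ satisfy $y_{j+1}=s_j$ and $(\mathcal K-\lambda\mathcal M)y=(Q_{jk}/s_{k-1})e_{k-1}$. Let $\gamma_n\ge0$ and $\varphi_n$ be the eigenvalues and orthonormal eigenvectors of $\mathcal K^{-1/2}\mathcal M\mathcal K^{-1/2}$, and put $\psi_n=\mathcal K^{-1/2}\varphi_n$. Except at finitely many $\lambda$,
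\[
\frac1{Q_{jk}(\lambda)}=\frac{[(\mathcal K-\lambda\mathcal M)^{-1}]_{j+1,k-1}}{s_js_{k-1}}
=\sum_n\frac{c_n}{1-\lambda\gamma_n},
\qquad c_n=\frac{\psi_n(j+1)\psi_n(k-1)}{s_js_{k-1}} .
\]
We have $\sum_n\psi_n(l)^2=(\mathcal K^{-1})_{ll}=\max_{y\ne0}y_l^2/\ip{y}{\mathcal Ky}$. This is at most $s_j$ for $l=j+1$ and at most $s_{k-1}$ for $l=k-1$. By Cauchy--Schwarz, $\sum_n|c_n|\le2B$.

For $\lambda\in[1/4,1/2]$, the terms with $\gamma_n\le1$ contribute at most $4B$ in absolute value. The other terms have the form $(c_n/\gamma_n)/(\gamma_n^{-1}-\lambda)$, with $\sum|c_n/\gamma_n|\le2B$. Apply \eqref{boole} separately to the positive and the negative coefficients. For $\tau\le1/(8B)$ this gives
\[
\operatorname{Leb}\{\lambda\in[1/4,1/2]:|Q_{jk}(\lambda)|<\tau\}\le16B\tau .
\]
This set is a union of at most $T+1$ intervals, and $T/\kappa\le\tau$. It therefore contains a fraction at most $C\tau$ of $\Gamma$.

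Draw the $\lambda_r$ independently and uniformly from $\Gamma$. The conclusion fails for a given pair with probability at most $2^D(C\tau)^{D/2}=O(\kappa^{-2})$. There are at most $\kappa^{4/3}$ pairs, so some choice works for all of them.
\end{proof}

Fix these frequencies. The oscillators may have very eccentric orbits. The next lemma selects times at which their motion is nevertheless well spread.

\begin{Lem}[Regular pairs]\label{pairs}
Suppose $|Q_{jk}(\lambda_r)|\le\kappa^{K_1}$ for all $j,k\in S_0$ and all $r$. There are a constant $\rho>0$, numbers $A_r\in[1,\kappa^{K_1}]$, and sets $S_1,\dots,S_{m+1}\subseteq S_0$, each lying entirely before the next, such that:
\begin{enumerate}
\item[(i)] $|Q_{jk}(\lambda_r)|\le A_r$ for all $j,k\in\bigcup_lS_l$ and all $r$;
\item[(ii)] each $S_l$ contains at least $c\kappa^{-\eps/4}|S_0|^2$ pairs $i<i'$ that are \emph{regular}, meaning that
\[
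\max\{1,|Q_{ii'}(\lambda_r)|\}\ge\rho A_r\quad\text{for every }r.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For $S'\subseteq S_0$, let $A_r(S')$ be the maximum of $1$ and of $|Q_{jk}(\lambda_r)|$ over $j,k\in S'$. Put $q=\eps/(8DK_1)$. Choose $S\subseteq S_0$ to maximize $|S|\prod_rA_r(S)^{-q}$, and put $A_r=A_r(S)$. Comparison with $S_0$ and with the subsets of $S$ gives
\begin{equation}\label{maximal}
|S|\ge\kappa^{-\eps/8}|S_0|,\qquad |S'|\le\big(A_r(S')/A_r\big)^q|S|\quad(S'\subseteq S).
\end{equation}
In particular $|S|\to\infty$ as $\kappa\to\infty$, by Lemma~\ref{window}(ii) and the upper bound on $a$.

Fix $r$ and suppress the argument $\lambda_r$. If $\rho A_r\le1$, no pair fails the condition in (ii) at this $r$. Suppose $\rho A_r>1$, with $\rho<1$. The indices $i\in S$ with $\max_{p\in S}|Q_{pi}|<\sqrt\rho A_r$ form a set $S'$ with $A_r(S')\le\sqrt\rho A_r$. By \eqref{maximal}, there are at most $\rho^{q/2}|S|$ of them.

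For any other $i\in S$, choose $p\in S$ with $|Q_{pi}|\ge\sqrt\rho A_r$. If $j,k\in S$ satisfy $|Q_{ij}|,|Q_{ik}|<\rho A_r$, then \eqref{plucker} gives $|Q_{jk}|\le2\sqrt\rho A_r$. By \eqref{maximal}, $i$ has at most $(2\sqrt\rho)^q|S|$ such partners.

Summing over $r$, at most $2D(2\sqrt\rho)^q|S|^2$ pairs in $S$ are not regular. Choose the constant $\rho$ so that this is at most $|S|^2/(8(m+1)^2)$. Take $m+1$ consecutive blocks of $S$, each of size $\lfloor|S|/(m+1)\rfloor$. Each block has at least $|S|^2/(3(m+1)^2)$ pairs, and (ii) follows.
\end{proof}

\textbf{The construction.} We now define a random function, without reference to any input sequence.

A \emph{site} is a block $u\in\R^D$ of coordinates. A \emph{node} is a set of sites, and its state $y$ is their concatenation. There is also a scalar coordinate $\zeta$, the \emph{root}, which we regard as the node of level $0$ with state $y=\sqrt\nu\,\zeta$. A node of level $l<m$ owns finitely many \emph{cells}, which are open balls of radius $2\delta_l$ in its state space. The concentric closed ball of radius $\delta_l$ is the \emph{core} of the cell. Each cell has a new site of its own.

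Put $\delta_0=\nu^{3/2}/(20B)$. Draw a \emph{type} uniformly at random. It consists of:
\begin{itemize}
\item frequencies $(\lambda_1,\dots,\lambda_D)\in\Gamma^D$;
\item a power of two $a\in[1/(2T),2B^2\kappa^{1/3}]$;
\item powers of two $\hat A_1,\dots,\hat A_D\in[1,2\kappa^{K_1}]$;
\item two points $\xi_1,\xi_2\in\delta_0\mathbb Z\cap[\sqrt\nu/4,2\sqrt\nu]$.
\end{itemize}
There are at most $\frac12\kappa^{D+3}$ types. For a small constant $\sigma>0$, fixed in Lemma~\ref{props}, define
\[
W_l=\sigma a\delta_{l-1},\qquad\delta_l=\tau^3W_l\qquad(l\ge1).
\]
Note that $W_1\ge\kappa^{-3}$. Let $N_D\ge2$ bound the number of points of the lattice $(2D)^{-1/2}\mathbb Z^{2D}$ in any ball of radius $2$.

The root has two cells, centered at $\xi_1$ and $\xi_2$. Their two sites form the only node of level $1$. For a node of level $1\le l<m$, the centers of its cells are all the points $p$ of its state space such that:
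\begin{itemize}
\item every coordinate of $p$ lies in $\delta_l(2D)^{-1/2}\mathbb Z$;
\item exactly two blocks of $p$ are nonzero, and both have norm greater than $4\delta_l$;
\item the $r$-th coordinate of each block has absolute value at most $3W_l\hat A_r$.
\end{itemize}
Give the sites of these cells independent uniform labels in $\{1,\dots,2N_DT\}$. Those with the same label form a node of level $l+1$, a \emph{child} of the given node. Nodes of level $m$ have no cells.

A state lies in at most $N_D$ cells of its node. For the root this is clear. For $l\ge1$, if $y$ lies in the cell centered at $p$, then the two nonzero blocks of $p$ sit exactly where $y$ has blocks of norm greater than $2\delta_l$. So $y$ determines their positions, and the lattice bound applies.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. For a cell with center $p$ and site $u$, owned by a node of level $l$ with state $y$, define the coupling
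\[
\omega(y,u)=-\sigma\delta_l^2\,\chi\Big(\frac{\|y-p\|^2}{\delta_l^2}\Big)\sin\Big(\frac{\ip{\mathbf 1}{u}}{\delta_l}\Big).
\]
For an outcome $\theta$ of the type and the labels, put
\[
f_\theta=\frac\nu2\zeta^2+\frac12\sum_{\text{sites }u}\ \sum_{r=1}^D\lambda_ru_r^2+\sum_{\text{cells}}\omega .
\]
The initial point has $\zeta=1$ and all sites zero, so its value is $\nu/2$. We say that a cell is \emph{visited} at time $k$ if it contains the state of its owner at that time.

\begin{Lem}[Properties of the construction]\label{props}
For a sufficiently small constant $\sigma$, every $f_\theta$ has the following properties.
\begin{enumerate}
\item[(i)] It satisfies Assumption~\ref{reg} with $L=1$ and $\mu=1/\kappa$. Its minimum is $f_\theta(0)=0$, and $f_\theta\ge\frac1{16}\sum_u\|u\|^2$.
\item[(ii)] Along any trajectory of \eqref{hb} from the initial point, a site is zero up to and including the first visit to its cell. At that visit $\nabla_y\omega=0$. If the visit is in the core, then $\nabla_uf_\theta=-\sigma\delta_l\mathbf 1$ at that time, where $l$ is the level of the owner.
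\end{enumerate}
\end{Lem}

\begin{proof}
In the variables $(y,u)$, the Hessian of a coupling has norm at most $C\sigma$, independently of $\delta_l$ and of the dimension of $y$. It vanishes outside the cell. At any point, each node lies in at most $N_D$ of its cells. Each site belongs to one node and is attached to one cell. Hence, with the root measured by $\sqrt\nu\,\zeta$, the sum of the couplings has Hessian norm at most $C(N_D+1)\sigma$. Choose $\sigma$ to make this at most $1/8$.

In the same variables, the quadratic part has curvature $1$ at the root and curvature in $[1/4,1/2]$ at the sites. The origin lies in no cell. This proves (i).

For (ii), consider a site $u$ that is currently zero. The quadratic part exerts no force on it. Nor do the couplings owned by the node containing $u$. Indeed, their $y$-gradient is a multiple of $y-p$, and if the $u$-block of $p$ is nonzero, then $y$ is outside the cell. Only the coupling of the cell to which $u$ is attached remains. It vanishes until that cell is visited, and its gradient at $u=0$ is as stated.
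\end{proof}

\textbf{Proof of Theorem~\ref{lower}:} The argument has five steps.

\textbf{Step 1: one deterministic function.} Add one more outcome, of probability $1/2$, for which $f_\theta=\frac\nu2\zeta^2$. Halve the other probabilities. There are finitely many outcomes, with probabilities $p_\theta$, and each type has probability at least $\kappa^{-D-3}$. As in Yao's principle \cite{Yao}, a random instance will defeat each fixed input. We turn it into a deterministic one by taking the direct sum
\[
f\big((z^\theta)_\theta\big)=\sum_\theta p_\theta f_\theta\big(z^\theta/\sqrt{p_\theta}\big),
\]
with each initial point multiplied by $\sqrt{p_\theta}$. This function satisfies Assumption~\ref{reg} and has $f^*=0$. It is $C^\infty$ with bounded third derivatives. For any input sequence, the blocks evolve separately, so
\begin{equation}\label{mix}
f(x_k)=\E_\theta f_\theta(x_k^\theta),\qquad f(x_0)=\nu/2\le1,
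\end{equation}
where $x_k^\theta$ is the trajectory of the same input on $f_\theta$.

Fix an admissible input. If $\pi_k\ge1/2$, the added outcome gives $f(x_k)\ge f(x_0)/8$. We may therefore assume that $k^*\le T$ exists. It suffices to find $k\in I$ with $f(x_k)\ge\kappa^K$. From now on we consider only times up to $\max I$. We also consider only types whose $a$ and $\lambda_r$ are those of Lemmas~\ref{window} and~\ref{freq}.

\textbf{Step 2: the first generation.} For $i\in S_0$, there is an allowed root center within $\delta_0$ of $\sqrt\nu\,\pi_i$. By Lemma~\ref{window}(iii), the sequence $\sqrt\nu\,\pi_j$ meets the corresponding cell only at $j=i$, and then in the core. The largest allowed center gives a cell that this sequence never meets. If both root cells are of these kinds, Lemma~\ref{props}(ii) and induction on time show that the root follows $\pi_j$ exactly.

Suppose that $|Q_{ik}(\lambda_r)|>\kappa^{K_1}$ for some $i<k$ in $S_0$ and some $r$. Choose a type whose first root cell is visited at time $i$ and whose second is never visited. The second site stays zero, so the node of level $1$ never enters a cell. The first site receives one impulse, and its $r$-th coordinate at time $k$ is $wQ_{ik}(\lambda_r)$ with $w=a_i\sigma\delta_0\ge W_1$. By \eqref{mix},
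\[
f(x_k)\ge\tfrac1{16}\kappa^{-D-3}\kappa^{-6}\kappa^{2K_1}\ge\kappa^K,
\]
and we are done.

Otherwise Lemma~\ref{pairs} applies. Fix a type with $A_r\le\hat A_r<2A_r$ whose root cells are visited at the two times of a regular pair in $S_1$. Only the labels remain random.

\textbf{Step 3: good nodes never revisit a cell.} Call the root \emph{good}. Call a node of level $l\ge1$ \emph{good} if its parent is good and the following holds. Exactly two of its sites have their cells visited; each of these cells is visited once, in the core; and the two visiting times $i<i'$ form a regular pair in $S_l$. The node of level $1$ is good.

Define the \emph{free trajectory} of a good node as follows. Its two distinguished sites are zero up to times $i$ and $i'$ respectively, and afterwards equal
\begin{equation}\label{free}
\big(wQ_{ik}(\lambda_r)\big)_r\quad\text{and}\quad\big(w'Q_{i'k}(\lambda_r)\big)_r
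\end{equation}
at time $k$. Here $w=a_i\sigma\delta_{l-1}$ and $w'=a_{i'}\sigma\delta_{l-1}$ lie in $[W_l,2W_l)$. All other sites are zero. This is the motion the node would have if the couplings it owns exerted no force on it.

We claim that the free trajectory visits each cell at most once. Suppose it lies in one cell at times $j<k$. Both distinguished sites are then nonzero, so $j>i'$. For every $r$, and for $p\in\{i,i'\}$, the radius and the center of the cell give
\[
|Q_{pk}(\lambda_r)-Q_{pj}(\lambda_r)|\le4\tau^3,\qquad |Q_{pk}(\lambda_r)|\le3\hat A_r+2\tau^3\le10A_r .
\]
By \eqref{plucker},
\[
|Q_{ii'}Q_{jk}|=\big|(Q_{ij}-Q_{ik})Q_{i'k}+Q_{ik}(Q_{i'k}-Q_{i'j})\big|\le80\tau^3A_r
\]
at each $\lambda_r$. By Lemma~\ref{freq}, some $r$ has both $|Q_{ii'}(\lambda_r)|\ge\tau$ and $|Q_{jk}(\lambda_r)|\ge\tau$. For this $r$, regularity gives
\[
|Q_{ii'}(\lambda_r)|\ge\tau\max\{1,|Q_{ii'}(\lambda_r)|\}\ge\tau\rho A_r.
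\]
Hence $\rho\tau^2\le80\tau^3$, which is false for large $\kappa$. This proves the claim.

As long as a good node follows its free trajectory, every visit it makes is thus a first visit. By Lemma~\ref{props}(ii), the couplings it owns then exert no force on it. By induction on time, it follows the free trajectory throughout, whatever its descendants do.

\textbf{Step 4: good nodes multiply.} Consider a good node of level $1\le l<m$ and a time $k\in S_{l+1}$. By \eqref{free} and Lemma~\ref{pairs}(i), the $r$-th coordinates of its two nonzero sites are at most $2W_lA_r$ in absolute value. By Lemma~\ref{freq}, both sites have norm at least $\tau W_l=\tau^{-2}\delta_l$. The nearest lattice point is within $\delta_l/2$ of the state, so it is the center of a cell. Thus the node lies in the core of some cell $c(k)$. These cells are distinct for distinct $k$, by Step~3.

The node visits at most $N_DT$ cells in all. Its trajectory does not depend on the labels given to the sites of its own cells. Let $i<i'$ be a regular pair in $S_{l+1}$. With probability at least
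\[
\frac1{2N_DT}\Big(1-\frac{N_DT}{2N_DT}\Big)=\frac1{4N_DT},
\]
the cells $c(i)$ and $c(i')$ receive the same label and no other visited cell receives it. In that event, the child with this label is good. Distinct pairs give distinct children.

By Lemma~\ref{pairs}(ii), conditionally on the labels chosen at earlier levels, each good node of level $l$ has in expectation at least
\[
G=c\kappa^{-\eps/4}|S_0|^2/T
\]
good children. The expected number of good nodes of level $m$ is therefore at least $G^{m-1}$.

\textbf{Step 5: the overshoot.} We have $W_{l+1}=\sigma a\tau^3W_l$. Lemma~\ref{window}(ii) gives $a^2|S_0|^2/T\ge c\kappa^{3\eps}/\log^2\kappa$. Hence
\[
G(\sigma a\tau^3)^2\ge\frac{c\,\kappa^{3\eps-\eps/4-3\eps/2}}{\log^2\kappa}\ge\kappa^\eps .
\]
Take $k\in S_{m+1}$. By \eqref{free} and Lemma~\ref{freq}, each good node of level $m$ has a site of norm at least $\tau W_m$ at time $k$. Lemma~\ref{props}(i) and \eqref{mix} now give
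\[
f(x_k)\ge\kappa^{-D-3}\,\frac{\tau^2}{16}\,W_m^2G^{m-1}
\ge\frac{\tau^2}{16}\,\kappa^{-D-9}\kappa^{\eps(m-1)}\ge\kappa^K .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{upper}}

The products of the $\beta_k$ either vanish or telescope to at most $2$, and $\alpha_k\le4h^2\le1$. So the input is $2$-admissible.

Translate so that the minimizer is $0$ and $f^*=0$. In this subsection all constants are absolute. Before time $J$, an epoch is the Verlet scheme
\[
x^+=x+sp-\tfrac{s^2}2g,\qquad p^+=p-\tfrac s2(g+g^+),
\]
started with $p=0$. Here $g=\nabla f(x)$, $g^+=\nabla f(x^+)$, and $s$ is uniform on $[h,2h]$. Put $H=f(x)+\frac12\|p\|^2$. Then $\|p\|^2,\|g\|^2\le2H$, and $d=g^+-g$ satisfies $\|d\|\le Ch\sqrt H$.

\begin{Lem}[Energy drift]\label{drift}
For small $h$ there is a function $\mathcal H(x,p)$ with $|\mathcal H-H|\le Ch^2H$ and $\E\mathcal H(x^+,p^+)\le(1+Ch^4)\mathcal H(x,p)$.
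\end{Lem}

\begin{proof}
Let $X(t)=x+tp-\frac{t^2}2g$ and $\phi(t)=\ip{\nabla f(X(t))}{\dot X(t)}$. Write
\[
R_s\phi=\int_0^s\phi(t)\,dt-\frac s2\big(\phi(0)+\phi(s)\big)
\]
for the error of the trapezoidal rule. Since $x^+=X(s)$, direct expansion gives
\begin{equation}\label{energy}
H^+-H=R_s\phi+\tfrac{s^2}8\|d\|^2 .
\end{equation}

We cancel the first term by a corrector. Let $U$ be the renewal measure of the steps $s$, including its atom at $0$. Let $\varpi=\E[\frac s2(\mathbf e_0+\mathbf e_s)]$, where $\mathbf e_t$ is the unit mass at $t$. Define the signed measure $\eta=dt-U*\varpi$ on $[0,\infty)$. The measure $\varpi$ has mass $\E s$ and is supported in $[0,2h]$. The renewal theorem and scaling therefore give
\begin{equation}\label{moments}
\int t^j\,d|\eta|\le C_jh^{j+1}\qquad(j\ge0).
\end{equation}
For continuous $\psi$ of compact support, $\int\psi\,d\eta$ is the expected sum of the trapezoidal errors over all renewal intervals. Conditioning on the first step yields
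\begin{equation}\label{renew}
\int\psi\,d\eta=\E\Big[R_s\psi+\int\psi(s+t)\,d\eta(t)\Big].
\end{equation}
By \eqref{moments}, this extends to continuous $\psi$ of polynomial growth. Taking $\psi(t)=t$ shows that $\eta$ has total mass zero. Put $M=\int t\,d\eta=O(h^2)$ and
\[
\mathcal H=H+\int\phi\,d\eta+\frac M2\|g\|^2 .
\]
Since $|\phi(t)-\phi(0)|\le Ct(1+t)^2H$, we have $|\mathcal H-H|\le Ch^2H$.

Let $X^+$ and $\phi^+$ be defined from $(x^+,p^+)$. Then $X^+(t)-X(s+t)=-\frac12t(s+t)d$. The Lipschitz continuity of $\nabla f$ gives
\[
\phi^+(t)-\phi(s+t)=-\big(t+\tfrac s2\big)\ip gd+O\big(h(h+t)^2(1+t)H\big).
\]
Integrate against $\eta$, using \eqref{moments} and the zero total mass:
\[
\int\big(\phi^+(t)-\phi(s+t)\big)\,d\eta=-M\ip gd+O(h^4H)
=-\frac M2\big(\|g^+\|^2-\|g\|^2\big)+O(h^4H).
\]
Together with \eqref{energy} and \eqref{renew}, this gives $\E\mathcal H^+-\mathcal H=O(h^4H)$.
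\end{proof}

\textbf{Proof of Theorem~\ref{upper}:} We combine Lemma~\ref{drift} with a virial identity. Stopping a conservative flow at a random time is also the principle behind \cite{FW}.

Run the Verlet scheme for $N$ steps from $(x_0,0)$. Since $Nh^4\le11h_0^3$, a small $h_0$ ensures that $\E H_k\le1.05f(x_0)$ for all $k\le N$. Put $Z=\ip px$. Strong convexity gives $|Z|\le\sqrt\kappa\,H$. Convexity gives $\ip gx\ge f(x)$, so
\[
Z^+-Z=s\big\|p-\tfrac s2g\big\|^2-\tfrac s2\ip gx-\tfrac s2\ip{g^+}{x^+}\le s\big((2+Ch)H-3f(x)\big).
\]
Take expectations and sum, using $Z_0=0$ and $\E s=3h/2$:
\[
\frac3N\sum_{k<N}\E f(x_k)\le\Big(2+Ch+\frac{2\sqrt\kappa}{3hN}\Big)1.05f(x_0)\le\frac94f(x_0).
\]
An epoch ends at $x_J$, so it multiplies the expected error by at most $3/4$. Within an epoch the expected error grows by a factor of at most $1.05$. Hence, over all epochs, $\E f(x_k)\le1.05\,(3/4)^{\lfloor k/N\rfloor}f(x_0)$. Since $N=O(\kappa^{2/3})$, the theorem follows. \qed

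\subsection{Proof of the corollaries}

\textbf{Proof of Corollary~\ref{rate}:} Theorem~\ref{upper} gives $r(\kappa)\ge c\kappa^{-2/3}$ for $\kappa\ge2$. Conversely, suppose a control law satisfies \eqref{guar} with $r>0$. Run it on the function of Theorem~\ref{lower}, with $K+2$ in place of $K$, and put $T=\lfloor\kappa^{2/3-\eps}\rfloor$.

Every realization is an admissible sequence. By Markov's inequality, the second alternative of the theorem occurs by time $T$ with probability at most $(T+1)\kappa^{-2}\le1/2$. Hence $\E f(x_T)-f^*\ge\frac1{16}(f(x_0)-f^*)$, and $r\le\log(16\kappa^K)/T$. Since $\eps$ is arbitrary, the result follows. \qed

\textbf{Proof of Corollary~\ref{convex}:} For $n\ge4$, apply Theorem~\ref{lower} with $\eps=1/n$, $K=2$, and a sufficiently large $\kappa_n\ge2^n$. Rescale the resulting function so that its initial point is at distance $1/n$ from its minimizer. Its initial error is then at least $1/(2n^2\kappa_n)$. Let $f$ be the direct sum of these functions.

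If $f(x_k)$ is unbounded, there is nothing to prove. Otherwise the second alternative of the theorem fails for all large $n$. At $T_n=\lfloor\kappa_n^{2/3-1/n}\rfloor$ we then have
\[
f(x_{T_n})-f^*\ge\frac1{16n^2\kappa_n}=T_n^{-3/2-o(1)} ,
\]
which proves the claim. \qed

\section{Conclusions}\label{conclusions}

Admissible control of the damping and the gain improves the complexity exponent of the heavy-ball method from $1$ to $2/3$, and no further. At the level of this exponent, complete knowledge of the objective is worth no more than random variation of the time step. Reaching the exponent $1/2$ requires leaving this class, for example by moving the point at which the gradient is evaluated.

The lower bound does not cover negative coefficients, unbounded momentum products, or gains much larger than $\kappa^{1/3}/L$. In the last respect it is incomparable with \cite{MZ}, which allows arbitrary nonnegative gains provided that they are predetermined. We do not know whether the exponent $2/3$ remains optimal without these restrictions.

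\end{document}
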